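\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\des}{des}

\title[Non-real zeros by the rule of signs]
{Br\"and\'en's counterexamples to the Neggers-Stanley conjecture
by the rule of signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Br\"and\'en disproved the Neggers-Stanley conjecture with a family of posets
whose descent polynomials have arbitrarily many non-real zeros. We give a
short proof of his theorem which uses only differentiation of polynomials and
Descartes' rule of signs, and which yields an explicit bound.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{The Neggers-Stanley conjecture and its failure}

Consider a partial order $\prec$ on $\{1,2,\ldots,p\}$, and call the resulting
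poset $P$. A {\em linear extension} of $P$ is a listing
$\pi=\pi_1\pi_2\cdots\pi_p$ of its elements in which $i$ comes before $j$
whenever $i\prec j$. Write $\des(\pi)$ for the number of {\em descents} of
$\pi$, that is, of positions $i$ with $\pi_i>\pi_{i+1}$ as integers. Summing
over all linear extensions gives the {\em $W$-polynomial}
$$
W(P,t)=\sum_{\pi}t^{\des(\pi)}.
$$

\begin{example}\label{ex}
Take $1\prec2\prec3$, $4\prec5$ and $4\prec3$. The linear extensions $12435$,
$12453$, $14235$, $14523$, $41235$, $45123$ have one descent, and the other
three, $14253$, $41253$, $41523$, have two. Hence $W(P,t)=6t+3t^2$.
\end{example}

The following statement is due to Neggers \cite{Neggers} when $P$ is
{\em naturally labeled} (that is, when $12\cdots p$ is a linear extension),
and to Stanley in general.

\begin{conjecture}[Neggers-Stanley]
The polynomial $W(P,t)$ is real-rooted for every $P$.
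\end{conjecture}

Br\"and\'en \cite{Branden} refuted it by showing that the $W$-polynomials of
certain posets $P_{m,n}$ have arbitrarily many non-real zeros. Naturally
labeled counterexamples were then found by Stembridge \cite{Stembridge}. For
recent examples coming from skew shapes see Alexandersson
\cite{Alexandersson}, who also reports that Lavault has classified the two-row
ribbons (these are the posets $P_{m,n}$) with real-rooted $W$-polynomial.

The only earlier proof known to us that the number of non-real zeros tends to
infinity is the one in \cite{Branden}. It starts from $1+W(P_{m,n},t)$, which
is real-rooted by a theorem of Simion \cite{Simion}, and rescales it so that it
converges to a Bessel function. It then uses that $J_0$ has infinitely many
real zeros and is bounded by $1$ on the real line, and returns to polynomials
through Hurwitz's theorem on the zeros of a convergent sequence of analytic
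functions.

The proof below needs none of these results and takes no limit. We keep
Br\"and\'en's observation that $|1+W|<1$ just to the left of the origin, but
derive it from a differential equation by Sonin's classical device
\cite[Section 7.31]{Szego}. The same equation restricts the signs of the
derivatives of $W$ at a single point, and Descartes' rule does the rest.
Counting zeros of hypergeometric functions by sign changes along a recurrence
is also an old idea, see \cite{Hurwitz,VanVleck}.

\section{Non-real zeros by the rule of signs}

The poset $P_{m,n}$ is generated by the two chains $1\prec\cdots\prec m$ and
$m+1\prec\cdots\prec m+n$ together with the relation $m+1\prec m$.
Example~\ref{ex} is $P_{3,2}$.

We recall the standard computation of its $W$-polynomial. Draw a shuffle of
the two chains as a lattice path from $(0,0)$ to $(m,n)$, with east steps for
the first chain and north steps for the second. Descents become corners
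$(x_i,y_i)$ at which a north step is followed by an east step. These corners
determine the path, and every choice of $0\le x_1<\cdots<x_k<m$ and
$0<y_1<\cdots<y_k\le n$ occurs. So $\binom mk\binom nk$ shuffles have $k$
descents. The relation $m+1\prec m$ excludes just the shuffle with no descent,
whence
\begin{equation}\label{W}
W(P_{m,n},t)=\sum_{k\ge1}\binom mk\binom nk t^k .
\end{equation}

Zeros are counted with multiplicity. The one result we quote is
{\em Descartes' rule of signs}: a non-zero real polynomial has at most as many
positive zeros as there are sign changes in its sequence of coefficients.
Here is Br\"and\'en's theorem, with an explicit threshold.

\begin{theorem}\label{main}
Let $M$ be a positive integer. If $\min(m,n)\ge 45(M+2)^2$, then
$W(P_{m,n},t)$ has more than $M$ non-real zeros.
\end{theorem}

\begin{proof}
Since \eqref{W} is symmetric in $m$ and $n$, assume $n\le m$. Put
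$W=W(P_{m,n},t)$ and $f=1+W$, both of degree $n$. For all $k\ge0$,
\begin{equation}\label{ode}
t(1-t)f^{(k+2)}+\bigl(k+1+(m+n-1-2k)t\bigr)f^{(k+1)}=(m-k)(n-k)f^{(k)}.
\end{equation}
Indeed, for $k=0$ this is the relation $(j+1)^2c_{j+1}=(m-j)(n-j)c_j$ between
the coefficients $c_j=\binom mj\binom nj$ of $f$, and differentiating case $k$
gives case $k+1$. Fix $\delta$ with $\frac1{5m}<\delta<\frac1{4m}$, avoiding
finitely many values so that the numbers $a_k=W^{(k)}(-\delta)$,
$0\le k\le n$, are all non-zero.

\smallskip
{\em Zeros in $[-\delta,\infty)$.}
Let $E=mnf^2-t(1-t)(f')^2$. By \eqref{ode} with $k=0$,
$$
E'=\bigl(1+2(m+n)t\bigr)(f')^2 .
$$
As $2(m+n)\delta<1$, the polynomial $E$ is strictly increasing on
$[-\delta,0]$. For $-\delta\le t<0$ we get $mnf(t)^2\le E(t)<E(0)=mn$, so
$W(t)<0$. Together with \eqref{W}, this shows that the simple zero at $0$ is
the only zero of $W$ in $[-\delta,\infty)$.

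\smallskip
{\em Zeros in $(-\infty,-\delta)$.}
For $1\le k\le n-2$, equation \eqref{ode} at $t=-\delta$ reads
\begin{equation}\label{rec}
(k+1)a_{k+1}=(m-k)(n-k)a_k+(m+n-1-2k)\delta a_{k+1}+\delta(1+\delta)a_{k+2},
\end{equation}
where all coefficients are positive. Suppose that
$a_{k-1},a_k,a_{k+1},a_{k+2}$ have the same sign for some $k$ with
$2\le k\le 3M+5$. Then \eqref{rec} for $k$ and for $k-1$ gives
$$
(k+1)|a_{k+1}|>(m-k)(n-k)|a_k|
\qquad\text{and}\qquad
k|a_k|>\delta|a_{k+1}|.
$$
Multiplying these, we find
$$
k(k+1)>\delta(m-k)(n-k)\ge\delta m(n-2k)>(n-2k)/5 .
$$
Thus $n<5(k+1)^2\le45(M+2)^2$, contrary to the hypothesis.

It follows that each of the $M+2$ blocks
$$
(a_1,\ldots,a_4),\ (a_4,\ldots,a_7),\ \ldots,\ (a_{3M+4},\ldots,a_{3M+7})
$$
contains a sign change. The coefficients of
$$
W(-\delta-s)=\sum_{k=0}^n(-1)^k a_k\frac{s^k}{k!}
$$
change sign exactly where $a_0,\ldots,a_n$ do not, so at most $n-M-2$ times.
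By Descartes' rule, $W$ has at most $n-M-2$ zeros in $(-\infty,-\delta)$.

Altogether at most $n-M-1$ of the $n$ zeros of $W$ are real.
\end{proof}

The number of non-real zeros therefore grows at least like a constant times
$\sqrt{\min(m,n)}$. We have not tried to optimize the constant $45$; a
computation in \cite{Branden} shows that non-real zeros are already present
for $m=n=11$.

\begin{remark}
Counting with multiplicity is not essential. At a zero of $W$ of order three
or more we would have $f=1$ and $f'=f''=0$, which contradicts \eqref{ode} for
$k=0$. Hence Theorem~\ref{main}, applied to $2M$, gives more than $M$ distinct
non-real zeros.
\end{remark}

\end{document}
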